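# A short proof of the M-system theorem for minimal affinizations of types A and B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Duan, Li and Luo proved that minimal affinizations of types $A_n$ and $B_n$ satisfy three-term relations (the M-systems), are real and prime, and are cluster variables. We give a short proof that treats both types at once. One lemma on $q$-characters reduces every M-system equation to a one-line identity for $\mathfrak{sl}_2$. The Laurent phenomenon then forces these equations to be exchange relations. We use no path or tableau formula and no monoidal categorification theorem, and we never compute a quiver mutation.

## 1. The theorem and previous work

### 1.1 Statement

Let $\mathfrak g$ be of type $A_n$ or $B_n$, with nodes $1,\dots,n$, and let $q\in\mathbb C^\times$ not be a root of unity. Put $d=1$ in type A, $d=2$ in type B, and $\delta=2d$. Put $d_i=d$ for all $i$, except that $d_n=1$ in type B.

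Write $Y_{i,r}=Y_{i,q^r}$, and call $i$ the *node* and $r$ the *index* of this variable. For a dominant monomial $m$, let $L(m)$ be the simple $U_q(\widehat{\mathfrak g})$-module with highest monomial $m$, and let $\langle m\rangle$ be its class in the Grothendieck ring. A simple module is *real* if its tensor square is simple. It is *prime* if it is not a tensor product of two nontrivial modules.

For integers $a\equiv b \pmod{2d_i}$, define the *string*
$$[a,b]_i=Y_{i,\,a+di+d_i}\,Y_{i,\,a+di+3d_i}\cdots Y_{i,\,b+di-d_i}.$$
We say that it *ends at* $b$. It is empty, that is, equal to $1$, if $a\ge b$ or $i=0$.

A *chain* is a sequence of integers $c=(c_0,\dots,c_n)$ with $c_i-c_{i-1}\in 2d_i\mathbb Z_{\ge0}$. Its *chain monomial* is
$$m(c)=[c_0,c_1]_1\,[c_1,c_2]_2\cdots[c_{n-1},c_n]_n .$$
This is the monomial $M^{(s)}_{k_1,\dots,k_n}$ of [ZDLL], with $s=c_0+\delta$ and $k_i=(c_i-c_{i-1})/2d_i$. Let $\overline m$ be obtained from $m$ by $Y_{i,r}\mapsto Y_{i,-r}$. Up to a spectral shift, the minimal affinizations are exactly the modules $L(m(c))$ and $L(\overline{m(c)})$ [C, CP2]. A single string gives a Kirillov–Reshetikhin (KR) module.

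Suppose that $m(c)$ has at least two nonempty strings, the first two being at nodes $i<j$. Put
$$a=c_{i-1},\qquad b=c_i,\qquad a^+=a+\delta,\qquad b^+=b+\delta,$$
$$t=[b,c_j]_j\prod_{l>j}[c_{l-1},c_l]_l,\qquad t^+=[b^+,c_j]_j\prod_{l>j}[c_{l-1},c_l]_l,$$
and
$$
\begin{aligned}
m_1&=[a^+,b^+]_i\,t^+, & m_3&=[a,b^+]_i\,t^+, & m_5&=[a^+,b^+]_{i-1}\,t^+,\\
m_2&=[a,b]_i\,t=m(c),\quad & m_4&=[a^+,b]_i\,t,\quad & m_6&=[a,b]_{i+1}\,t .
\end{aligned}
$$
The *M-system* consists of the equations
$$\langle m_1\rangle\langle m_2\rangle=\langle m_3\rangle\langle m_4\rangle+\langle m_5\rangle\langle m_6\rangle. \tag{M}$$
This one formula covers the type A family and the three type B families of [ZDLL, §3.2]. (In type B, §3.1 of that paper interchanges the names of the two neighbouring strings according to a residue mod 4. As in its Example 3.4, the string at node $i+1$ is the one that must be multiplied by $t$.)

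Fix $\epsilon\in\{0,1\}$ and let $W=\{(i,r): r\equiv di+d_i+\epsilon \pmod 2\}$. Let $\mathcal C^-$ be the category of finite-dimensional modules whose composition factors have highest monomials in the $Y_{i,r}$ with $(i,r)\in W$ and $r\le0$. Hernandez and Leclerc [HL] identified $\mathcal A=\mathbb Q\otimes K_0(\mathcal C^-)$ with a cluster algebra; see (F5) below. The *dual cluster algebra* is its mirror image under $\langle m\rangle\mapsto\langle\overline m\rangle$.

**Theorem** ([ZDLL], Theorems 3.1, 3.5, 4.1, 5.2, 5.4, 6.2 and 6.3).

1. *Equation (M) holds, and $L(m_3)\otimes L(m_4)$ and $L(m_5)\otimes L(m_6)$ are simple.*
2. *If $m(c)\neq1$ and $L(m(c))\in\mathcal C^-$, then $\langle m(c)\rangle$ is a cluster variable of $\mathcal A$. If $m(c)$ has at least two nonempty strings, its equation (M) is an exchange relation.*
3. *Statements 1 and 2 hold for the barred monomials, with the dual cluster algebra in place of $\mathcal A$.*
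4. *Every minimal affinization is real and prime.*

### 1.2 Previous proofs

The proof in [ZDLL] rests on the Mukhin–Young path formulas for $q$-characters [MY1]. It classifies dominant monomials in tables with fourteen rows, uses mutation sequences that depend on the type and on several parities, and takes primeness from [CMY]. Duan, Li and Luo [DLL] extended the theorem to prime snake modules by the same method. Earlier, Hernandez [H2] had shown that the $q$-character of a minimal affinization of type A or B has only one dominant monomial.

Parts of the theorem can now also be reached through larger theories.

- Cluster monomials are classes of real simple modules, by Qin [Q] in simply laced types and by Kashiwara, Kim, Oh and Park [KKOP] in general. One must still locate the minimal affinizations among them.
- Naoi [Nao] proved that snake modules are real, and decided which are prime, using $R$-matrix invariants, quiver Hecke algebras and crystals.
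- In type A one can pass to the Grassmannian and use Plücker coordinates [CDFL, S].

### 1.3 What is new

The theorem is known, and the contribution here is the proof. It has two ingredients.

- **Lemma 2 replaces the character formulas.** It finds one prescribed factor in each monomial of the $q$-character. This gives reality at once and reduces every equation (M) to $\mathfrak{sl}_2$.
- **Lemma 4 replaces the quiver computations.** It says that a relation with the shape of an exchange relation is one.

The inputs are the general facts listed in Section 2. All of them predate [ZDLL], and none is a statement about minimal affinizations other than KR modules.

Several ideas are borrowed. Lemma 1 is the right-negativity argument of [FM]. Statements of the kind of Lemma 2 go back to Hernandez [H1, Lemma 4.4; H2], and Case 1 of its proof is the elimination argument of [H1, MY1]. The splitting in Case 2 is what avoids any knowledge of the full character. Our use of the Laurent phenomenon is in the spirit of [GLS], from which the primeness argument comes. Mutating column by column follows [HL, ZDLL].

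## 2. Standard facts

Put
$$A_{i,r}=Y_{i,r-d_i}Y_{i,r+d_i}\,Y_{i-1,r}^{-1}\,Y_{i+1,r}^{-1},$$
where $Y_{0,r}=Y_{n+1,r}=1$. For $i=n-1$ in type B, the last factor is replaced by $Y_{n,r-1}^{-1}Y_{n,r+1}^{-1}$. Write $A_i(y)=A_{i,\,y+di}$. For $i<n$, in both types,
$$A_i(y)^{-1}=\frac{[y,y+\delta]_{i-1}\,[y-\delta,y]_{i+1}}{[y-\delta,y]_i\,[y,y+\delta]_i}. \tag{1}$$

Let $x^\pm_{i,k}$ and $h_{i,s}$ be the Drinfeld generators, and let $V_u$ be the generalized $\ell$-weight space of a module $V$ with monomial $u$. Write $\chi(m)=\chi_q(L(m))$. For a set of nodes $J$, let $U_J$ be the corresponding quantum loop subalgebra, and let $u|_J$ be the part of $u$ in the variables with nodes in $J$.

**(F1)** [FR, FM] The map $\chi_q$ is an injective ring homomorphism. The polynomial $\chi(m)$ is $m$ plus a sum of monomials $u=m\prod A_{i,r}^{-1}$ with nonempty product. The $A_{i,r}$ are multiplicatively independent.

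We call these $A_{i,r}^{-1}$ the *$A$-factors* of $u$, and their nodes the *nodes of $u$*. We use the same words for monomials of a product of $q$-characters. Two consequences of (F1) will be used:

- $\chi(m)\chi(m')-\chi(mm')$ is a sum of $q$-characters of simple modules;
- an integer combination of $q$-characters with no dominant monomial is zero.

**(F2)** [MY2, §3.3] We have $x^\pm_{i,k}V_u\subseteq\bigoplus_r V_{uA_{i,r}^{\pm1}}$ for $V=L(m)$.

Indeed, consider the span of the $x^\pm_{i,k}$ in $\operatorname{End}V$. The relation $[h_{j,s},x^\pm_{i,k}]=\pm\frac1s[s\,d_iC_{ij}]_q\,x^\pm_{i,k+s}$ shows that the shift $k\mapsto k+1$ is an invertible operator on this span. It also shows that the generalized eigenspace for an eigenvalue $\zeta$ multiplies $\ell$-weights by the monomial $A_i^{\pm1}$ with spectral parameter $\zeta$.

**(F3)** In $V=L(m)$, the sum of the $V_u$ for which all nodes of $u$ lie in $J$ is the simple $U_J$-module with highest monomial $m|_J$.

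Indeed, this sum is generated over $U_J$ by the highest vector, and it is killed by the $x^+_{p,k}$ with $p\notin J$.

**(F4)** [CP1, FR] The simple $U_{\{i\}}$-module with highest monomial $[a,b]_i$ has $q$-character $[a,b]_i\,F(a,b)|_{\{i\}}$, where
$$F(a,b)=\sum_{k=0}^{(b-a)/2d_i}\ \prod_{s=0}^{k-1}A_i(b-2d_is)^{-1}.$$
If one string divides another, the tensor product of their $U_{\{i\}}$-modules is simple.

For the next two facts, let $K(i,r)$ be the set of classes of nontrivial KR modules whose string has last variable $Y_{i,r}$. Let $S_h$ be the union of the $K(i,r)$ with $(i,r)\in W$ and $h-2d_i<r\le h$.

**(F5)** [HL, Theorem 5.1] The ring $\mathcal A$ is a cluster algebra without frozen variables, with initial cluster $S_0$. About its locally finite quiver we need only that no vertex is isolated. By the Laurent phenomenon [FZ], each element of $\mathcal A$ is a Laurent polynomial in each cluster.

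**(F6)** (T-system [Nak, H1]; see [HL, §3.2.1].) List $K(i,r)=\{f_1,f_2,\dots\}$ and $K(i,r-2d_i)=\{g_1,g_2,\dots\}$ by length, and put $g_0=1$. Then
$$f_kg_k=f_{k+1}g_{k-1}+Q_k\qquad(k\ge1). \tag{2}$$
If $d_i=d$, then $Q_k$ is a product of members of the sets $K(p,r-d_p)$ with $p=i\pm1$. If $i=n$ in type B, it is a product of members of $K(n-1,r-1)$ and $K(n-1,r-3)$. No index in $Q_k$ is smaller than the smallest index in $g_k$.

**(F7)** [C; H2, §4] The map $\langle m\rangle\mapsto\langle\overline m\rangle$ is a ring automorphism. It is induced by the Cartan involution, followed by a spectral shift and, in type A, the diagram automorphism.

## 3. The highest node of a monomial

**Lemma 1.** *Let $m$ be dominant, and let $u=m\prod A_{p,r'}^{-1}$ have all its nodes in $J$. Suppose that $A_{l,r}^{-1}$ is an $A$-factor of $u$ and that every variable of $m|_J$ has index at most $r$. Then $u$ contains a negative power of some $Y_{p,s}$ with $p\in J$ and $s\ge r+d_l$.*

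*Proof.* Choose an $A$-factor $A_{p,r'}^{-1}$ with $s=r'+d_p$ maximal. It contains $Y_{p,s}^{-1}$. Every variable with positive exponent in $m|_J$ or in an $A$-factor has index less than $s$, so nothing cancels it. ∎

**Lemma 2.** *Let $m=m(c)$ be a chain monomial. If a monomial $u\ne m$ of $\chi(m)$ has highest node $l$, then $A_l(c_l)^{-1}$ is an $A$-factor of $u$.*

*Proof.* We use induction on $l$ and, for fixed $l$, on the degree of $m$. Put $V=L(m)$. Let $u$ be a counterexample with highest node $l$ and with as few $A$-factors as possible.

Call a monomial of $\chi(m)$ a *parent* of $u$ if it has the form $uA_{p,r}$. Since $V$ is simple, no nonzero vector of $V_u$ is killed by all the $x^+_{p,k}$. So $u$ has a parent, by (F2). A parent that still had the node $l$ would be a smaller counterexample. Hence:

- $u$ has exactly one $A$-factor at node $l$, say $A_l(y)^{-1}$, and $y\ne c_l$;
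- $u'=uA_l(y)$ is the only parent of $u$.

By (F2), $x^+_{p,k}V_u=0$ for $p\neq l$. Thus $u|_{\{p\}}$ is the highest monomial of a finite-dimensional $U_{\{p\}}$-module, and so
$$u|_{\{p\}}\text{ is dominant for every }p\ne l. \tag{3}$$
Put $J=\{1,\dots,l-1\}$. If $u'\neq m$, then $m|_J\ne1$ by (F3). So one of the following two cases holds.

**Case 1: $u'=m$, or $m|_J$ has degree one.** We first show that $\dim V_{u'}=1$ and that $u'|_{\{l\}}$ is a string, possibly empty, ending at $c_l$. This is clear if $u'=m$.

Otherwise, by (F3), $V_{u'}$ lies in a fundamental module of type $A_{l-1}$. That module has the weights of an exterior power of $\mathbb C^l$. So $\dim V_{u'}=1$, and $u'$ has at most one $A$-factor at node $l-1$. By induction on $l$, such a factor is $A_{l-1}(c_{l-1})^{-1}$. By (1), $u'|_{\{l\}}$ is therefore $[c_{l-1},c_l]_l$ or $[c_{l-1}-\delta,c_l]_l$, as claimed.

Since $u'$ has no $A$-factor at node $l$, the line $V_{u'}$ generates a highest $\ell$-weight $U_{\{l\}}$-module $N$. Now $V$ is spanned by its highest vector and the images of the $x^-_{p,k}$, and $u'$ is the only parent of $u$. By (F2), $V_u$ is therefore the $u$-component of $\sum_k x^-_{l,k}V_{u'}$. This sum is stable under the Cartan currents, so it contains its components. Hence $V_u\subseteq N$.

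A nonzero $w\in V_u$ satisfies $0\ne x^+_{l,k}w\in V_{u'}$ for some $k$. So $w$ generates $N$ and has nonzero image in the simple quotient of $N$. That quotient is the module of a string ending at $c_l$, so (F4) gives $y=c_l$. This is a contradiction.

**Case 2: $u'\ne m$, and $m|_J$ has degree at least two.** The second condition says that $c_{l-1}\ge c_0+2\delta$.

Let $p<l$ be the highest node of $u'$. By induction on $l$, $A_p(c_p)^{-1}$ is an $A$-factor of $u'$. By Lemma 1, $u'$ contains a negative power of some $Y_{p',s}$ with $p'\le p$ and $s\ge c_p+dp+d$. By (3), this power is cancelled by $A_l(y)^{-1}$, whose only variable at a node below $l$ is $Y_{l-1,\,y+dl}$. Hence $p'=p=l-1$ and
$$y\ge c_{l-1}\ge c_0+2\delta. \tag{4}$$

Now split off the first variable of $m$. This writes $m=m'm''$, where $m'$ and $m''$ come from the chains with entries $\min(c_k,c_0+\delta)$ and $\max(c_k,c_0+\delta)$. Both have smaller degree than $m$.

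By (F1), $u$ is the product of a monomial of $\chi(m')$ and a monomial of $\chi(m'')$. One of these has highest node $l$, with $A_l(y)^{-1}$ as its only $A$-factor there. Induction on the degree gives $y=c_0+\delta$ or $y=c_l$. The first contradicts (4), and the second was excluded. ∎

**Corollary 3.** *Fix a node $l$ and an integer $z$. Consider finitely many chains whose $l$-th entries are at least $z$. Suppose that their nonempty strings at node $l$ end at $z$, and that those at nodes below $l$ end at or before $z+\delta$. In the product of their $q$-characters, every monomial with highest node $l$ has a negative exponent at some node $p\le l$.*

*Proof.* Such a monomial is a product of monomials, one of which has highest node $l$. By Lemma 2, it has an $A$-factor $A_{l,r}^{-1}$ with $r\ge z+dl$. The variables of the chain monomials have index at most $z+dl-d_l$ at node $l$, and at most $z+\delta+dp-d\le z+dl$ at a node $p<l$. Apply Lemma 1 with $J=\{1,\dots,l\}$. ∎

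## 4. Reality and the M-system

**Reality.** Apply Corollary 3 to two copies of a chain $c$, for each $l$, with $z=c_l$. The only dominant monomial of $\chi(m(c))^2$ is then $m(c)^2$, and it has multiplicity one. Each composition factor contributes a dominant monomial, so $L(m(c))$ is real.

**Proof of statement 1.** Put
$$P_{12}=\chi(m_1)\chi(m_2),\qquad P_{34}=\chi(m_3)\chi(m_4),\qquad P_{56}=\chi(m_5)\chi(m_6).$$

*Step 1: no dominant monomial of these products has a node above $i$.* Let $l>i$. Each $m_\nu$ is the monomial of a chain whose $l$-th entry is $c_l$ for even $\nu$ and $\max(c_l,b^+)$ for odd $\nu$. All their nonempty strings at node $l$ end at $c_l$. Those at lower nodes end at or before $\max(c_l,b^+)\le c_l+\delta$. By Corollary 3 with $z=c_l$, no dominant monomial has highest node $l$.

Put $J=\{1,\dots,i\}$.

*Step 2: the only dominant monomial of $P_{56}$ is $m_5m_6$.* Since $m_6|_J=1$, Step 1 and (F3) show that a dominant monomial has the form $um_6$, where $u$ is a monomial of $\chi(m_5)$ with all its nodes in $J$. If $u\ne m_5$, then Corollary 3, applied to $m_5$ alone, gives $u$ a negative exponent at a node in $J$. The monomial $m_6$ cannot cancel it. So $u=m_5$. In particular, $L(m_5)\otimes L(m_6)$ is simple.

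*Step 3: no dominant monomial of $P_{12}$ or $P_{34}$ has a node below $i$.* By Step 1 and (F3) we may work over $U_J$, which is of type $A_i$ with parameter $q^d$. Each of $m_1|_J,\dots,m_4|_J$ is trivial or a single string at node $i$. The last variable of this string is $Y_{i,s}$ with $s=b+di\pm d$.

Suppose that a monomial of the product has lowest node $p<i$. Apply Lemma 2 to $U_J$ with its nodes numbered backwards. It gives an $A$-factor $A_{p,r}^{-1}$ with
$$r=s+d(i-p+1)\ge b+di+d.$$
By Lemma 1 the monomial is not dominant.

*Step 4: the $\mathfrak{sl}_2$ identity.* By Steps 1 and 3, all dominant monomials of $P_{12}$ and $P_{34}$ lie among the terms with no node other than $i$. By (F3) and (F4), these terms sum respectively to
$$m_1m_2\,F(a^+,b^+)F(a,b)\qquad\text{and}\qquad m_3m_4\,F(a,b^+)F(a^+,b).$$
Note that $m_1m_2=m_3m_4$. Put
$$G=F(a^+,b),\qquad \alpha=A_i(b^+)^{-1},\qquad \Pi=A_i(b)^{-1}A_i(b-\delta)^{-1}\cdots A_i(a^+)^{-1}.$$
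Then
$$F(a^+,b^+)F(a,b)-F(a,b^+)F(a^+,b)=(1+\alpha G)(G+\Pi)-\bigl(1+\alpha(G+\Pi)\bigr)G=\Pi .$$
By (1),
$$\Pi=\frac{[a^+,b^+]_{i-1}\,[a,b]_{i+1}}{[a,b]_i\,[a^+,b^+]_i},\qquad\text{so}\qquad m_1m_2\,\Pi=m_5m_6 .$$
With Step 2, this shows that $P_{12}-P_{34}-P_{56}$ has no dominant monomial. So it is zero, which proves (M).

Finally, $[a^+,b]_i$ divides $[a,b^+]_i$. By (F3) and (F4), $P_{34}$ and $\chi(m_3m_4)$ therefore have the same terms with no node other than $i$. These terms include all the dominant monomials of $P_{34}$, and hence all those of $\chi(m_3m_4)$. So $P_{34}=\chi(m_3m_4)$, and $L(m_3)\otimes L(m_4)$ is simple. ∎

## 5. Recognizing exchange relations

Mutation never creates an isolated vertex. So every exchange relation of $\mathcal A$ has the form $ff'=E$, where $E$ is a sum of two coprime monomials that are not both $1$.

**Lemma 4.** *Let $X$ be a cluster and $f\in X$. Let $P,Q$ be coprime monomials in $X\setminus\{f\}$, and suppose that some variable has exponent one in $P$. If $fg=P+Q$ with $g\in\mathcal A$, then this is the exchange relation of $X$ at $f$.*

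*Proof.* Let $ff'=E$ be the exchange relation. The element $g=f'(P+Q)/E$ is a Laurent polynomial in the mutated cluster. So $E$ divides $P+Q$ in the Laurent ring on $X\setminus\{f\}$. Since no variable divides $E$, it also divides $P+Q$ in the polynomial ring.

The polynomial $P+Q$ has degree one in some variable, with coprime coefficients, so it is irreducible. As $E$ is not constant and both polynomials have coefficients $1$, we get $E=P+Q$ and $g=f'$. ∎

Call a subset of $\mathcal A$ *compatible* if each of its finite subsets lies in a cluster.

**Lemma 5.** *Let $S\sqcup\{f_1,f_2,\dots\}$ be compatible, with the $f_k$ distinct. Suppose that $g_0\in S\cup\{1\}$ and $g_1,g_2,\ldots\in\mathcal A$ satisfy (2), where each $Q_k$ is a monomial in $S\setminus\{g_0\}$. Then $S\sqcup\{g_1,g_2,\dots\}$ is compatible, and each equation (2) is an exchange relation.*

*Proof.* Fix $N$ and a finite subset of $S$. Choose a cluster containing this subset, the elements $f_1,\dots,f_{N+1}$, and the variables occurring in $g_0,Q_1,\dots,Q_N$. Apply Lemma 4 at $f_1,\dots,f_N$ in turn, with $P=f_{k+1}g_{k-1}$ and $Q=Q_k$. The $k$-th mutation replaces $f_k$ by $g_k$. ∎

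## 6. Reaching the minimal affinizations

**Proof of statement 2.** Let $e$ be the node of the last nonempty string of $m(c)$. Then $h=c_e+de-d_e\le0$ is the largest index in $m(c)$.

For integers $y_1,\dots,y_e$, let $\Sigma(y_1,\dots,y_e)$ be the union of $e$ *columns*. Column $p$ consists of the classes
$$\bigl\langle\,[y_p-2d_pk,\;y_p]_p\,[y_p,y_{p+1}]_{p+1}\cdots[y_{e-1},y_e]_e\,\bigr\rangle,\qquad k\ge1 .$$
The columns are disjoint, since the monomials in column $p$ start at node $p$. The set $\Sigma(c_1,\dots,c_e)$ contains $\langle m(c)\rangle$, so we show that this set is compatible. All the monomials below have their variables in $W$ with index at most $0$, so their classes lie in $\mathcal A$.

*Step 1: $S_r$ is compatible for every $r\le0$.* The set $S_0$ is a cluster. Suppose that $S_r$ is compatible, and let $(i,r)\in W$. The T-system for $K(i,r)$ has its $Q_k$ in sets $K(p,r')$ with $r-2d_p<r'<r$. These lie in both $S_r$ and $S_{r-1}$. So Lemma 5 lets us replace $K(i,r)$ by $K(i,r-2d_i)$. Doing this for every such $i$ gives $S_{r-1}$.

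*Step 2: a starting set of KR modules.* Define $z$ by $z\equiv c_0\pmod\delta$ and $c_e\le z<c_e+\delta$. Thus $z=c_e$, except that $z$ may be $c_e+2$ when $e=n$ in type B. We claim that
$$\Sigma(z,\dots,z,c_e)=K(e,h)\cup\bigcup_{p<e}K\bigl(p,\,z+d(p-1)\bigr)$$
is compatible. For $e=1$ it lies in $S_h$, so let $e\ge2$.

The number $r_{e-1}=z+d(e-2)$ equals $h-d$ if $d_e=d$, and $h-1$ or $h-3$ otherwise. So it lies in the interval $(h-\delta,h]$. For $p=e-2,\dots,1$, choose $r_p=r_{p+1}\pm d$ in the same interval. Then $K(e,h)\cup\bigcup_{p<e}K(p,r_p)$ lies in $S_h$ and is compatible.

If $r_p>r_{p+1}$ for some $p\le e-2$, take the least such $p$. The neighbouring values $r_{p\pm1}$, where defined, equal $r_p-d$. So (F6) and Lemma 5 let us replace $r_p$ by $r_p-\delta$. This keeps consecutive differences equal to $\pm d$, fixes $r_{e-1}$, and lowers $\sum r_p$. The process therefore stops, and it stops with $r_p=z+d(p-1)$ for all $p<e$.

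*Step 3: the M-system move.* Let $2\le j\le e$, and let $b<c_j$ with $b\equiv c_0\pmod\delta$. We claim that
$$\Sigma(b^+,\dots,b^+,c_j,\dots,c_e)\text{ compatible}\ \Longrightarrow\ \Sigma(b,\dots,b,c_j,\dots,c_e)\text{ compatible}. \tag{5}$$
The two sets share columns $j,\dots,e$. We replace columns $i=j-1,j-2,\dots,1$ in this order.

For column $i$, take the equations (M) for the chains
$$(\underbrace{a,\dots,a}_{i},\underbrace{b,\dots,b}_{j-i},c_j,\dots,c_n),\qquad a=b-k\delta,\quad k\ge1 .$$
They have the form (2), with
$$f_k=\langle m_1\rangle,\quad g_k=\langle m_2\rangle,\quad f_{k+1}=\langle m_3\rangle,\quad g_{k-1}=\langle m_4\rangle,\quad Q_k=\langle m_5\rangle\langle m_6\rangle .$$
The $f_k$ form the old column $i$, and the $g_k$ with $k\ge1$ form the new one. The other hypotheses of Lemma 5 also hold:

- $g_0=\langle t\rangle$ lies in column $j$.
- $\langle m_6\rangle$ lies in column $i+1$, which is column $j$ or has already been replaced.
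- If $i>1$, then $\langle m_5\rangle$ lies in column $i-1$, which has not yet been replaced. If $i=1$, then $\langle m_5\rangle=\langle t^+\rangle$ is $1$ or lies in one of the columns $j,\dots,e$.
- Neither $m_5$ nor $m_6$ equals $t$. For $m_5$ with $i=1$, this holds because $b<c_j$.

This proves (5), and shows that all these equations are exchange relations.

Now start from the set in Step 2. Apply (5) with $j=e$ until the first $e-1$ entries equal $c_{e-1}$. Then apply it with $j=e-1$ until the first $e-2$ entries equal $c_{e-2}$, and so on. We arrive at $\Sigma(c_1,\dots,c_e)$, so $\langle m(c)\rangle$ is a cluster variable.

If the first two nonempty strings of $m(c)$ are at nodes $i<j$, its equation (M) occurs in the last move made with that $j$. So it is an exchange relation. ∎

**Primeness.** Let $m(c)\ne1$. After a spectral shift we may assume that $L(m(c))\in\mathcal C^-$. Suppose that $L(m(c))\cong N\otimes N'$. Then $N$ and $N'$ are simple and their highest monomials divide $m(c)$, so their classes lie in $\mathcal A$.

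Take a cluster containing $\langle m(c)\rangle$. The classes of $N$ and $N'$ are units of its Laurent ring, so they are scalar multiples of Laurent monomials. No variable $f$ has a negative exponent in either, since substituting $f=E/f'$ would then violate the Laurent phenomenon. Their product is a single variable, so one of them is constant. The corresponding module is trivial.

**The barred statements.** The automorphism (F7) permutes the classes of simple modules. So it preserves equations, simplicity of tensor products, reality and primeness. It also carries $\mathcal A$ onto the dual cluster algebra. This gives statement 3 and the remaining half of statement 4, and completes the proof of the Theorem. ∎

## 7. Complement: one cluster algebra suffices

It was shown in [DLL] that the barred minimal affinizations can be reached in $\mathcal A$ itself. This is not part of the Theorem, but it follows quickly because Lemma 4 uses only ring identities.

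**Proposition.** *The class of every nontrivial minimal affinization in $\mathcal C^-$ is a cluster variable of $\mathcal A$.*

*Proof.* Choose an even $R<0$ such that the given module lies in the *window*, meaning that all indices of its highest monomial are between $R$ and $0$. By (F7) and a spectral shift, $Y_{i,r}\mapsto Y_{i,R-r}$ induces a ring automorphism $\theta$. It preserves the window and interchanges the two families of minimal affinizations.

In every relation (2) used above, the smallest index occurs in $g_k$. So if $g_k$ lies in the window, the whole relation does. Let $Z$ be the finite set of members of $S_0$ in the window. Section 6 then reaches each unbarred minimal affinization in the window from $Z$, by finitely many applications of Lemma 4 to relations in the window. The $\theta$-images of these relations reach the barred ones, provided that $\theta(Z)$ lies in a cluster.

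To see that it does, carry out Step 1 of Section 6 for $r=0,-1,\dots,R$, using only the relations in the window. In each $K(i,r)$, the longest member in the window is not mutated, and it stays in the cluster. These members are exactly the KR classes in the window whose first index is less than $R+2d_i$. They form $\theta(Z)$. ∎
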